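# Prime-by-prime congruences in the McKay correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Isaacs–Navarro conjecture predicts that a McKay bijection can be chosen to preserve character degrees modulo $p$, up to sign. We show that this congruence holds separately for the $r$-parts of the degrees, for every prime $r$ that divides the order of no nonabelian composition factor of order divisible by $p$. For $p$-solvable groups no prime is excluded, and we also prove a block version and an alternating sum version. The block version is best possible for $p$-solvable groups. For arbitrary groups, we show that the blockwise Isaacs–Navarro congruence has no strengthening of this kind.

## 1. Introduction and Theorem A

Fix a prime $p$. Let $G$ be a finite group with Sylow $p$-subgroup $P$, and put $N=\mathbf N_G(P)$. We write $\mathrm{Irr}_{p'}(G)$ for the set of irreducible characters of degree prime to $p$. Cabanes and Späth [2] completed the proof of McKay's conjecture that $|\mathrm{Irr}_{p'}(G)|=|\mathrm{Irr}_{p'}(N)|$.

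Isaacs and Navarro [11] discovered that the degrees themselves appear to be related. Their Conjecture A asks for a bijection $\chi\mapsto\tilde\chi$ between these sets with $\chi(1)\equiv\pm\tilde\chi(1) \pmod p$. We ask whether more of the degree is determined locally.

For a positive rational number $x$ and a prime $r$, let $x_r$ be the $r$-part of $x$. Let $\pi_p(G)$ be the set of primes that divide the order of some nonabelian composition factor of $G$ of order divisible by $p$.

**Theorem A.** *For every finite group $G$ there is a bijection $\chi\mapsto\tilde\chi$ from $\mathrm{Irr}_{p'}(G)$ onto $\mathrm{Irr}_{p'}(N)$ such that*
$$\chi(1)_r\equiv\pm\tilde\chi(1)_r \pmod p$$
*for all $\chi$ and all primes $r\notin\pi_p(G)$.*

If $G$ is $p$-solvable, then $\pi_p(G)$ is empty, and the Isaacs–Navarro congruence is the product of ours. For $p=5$, for instance, their congruence permits the ratio $\chi(1)/\tilde\chi(1)=6$, while ours do not. For $p\le3$ the congruences are automatic.

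Some primes must be excluded in general. If $G=A_5$ and $p=5$, the relevant degrees are $1,3,3,4$ for $G$ and $1,1,2,2$ for $N$. Neither the $2$-parts nor the $3$-parts can be matched.

In Section 3 we prove the block version for $p$-solvable groups (Theorem B) and determine how far such congruences can be pushed (Theorem C). The main new ingredient is a property of the Glauberman correspondence (Theorem D in Section 4), whose proof uses the classification of finite simple groups.

We do not prove Conjecture A or Conjecture B of [11] for arbitrary groups. In particular, Theorem A says nothing about the part of the degree supported on $\pi_p(G)$.

Theorem A is a character-theoretic counterpart of M. Hall's theorem [8] on the factors of a Sylow number. The closest earlier work on degrees concerns divisibility. Hartley and Turull [9] and Geck [5] proved that the degree of a Glauberman correspondent divides that of the original character. Rizo [15] obtained the corresponding statement for McKay bijections of $p$-solvable groups. For solvable groups our congruences are implicit in the usual inductive arguments, since each step involves a single prime. Our Clifford-theoretic reductions follow the familiar pattern of [3], [14] and [16].

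We use the following notation. For $\chi\in\mathrm{Irr}(H)$, put
$$f(\chi)=|H|/\chi(1).$$
This number is unchanged when an irreducible character induces irreducibly. Let $W$ be the group of positive rationals $x$ with $x_p=1$ and $x\equiv\pm1 \pmod p$. For a set $\pi$ of primes, let
$$U_\pi=\{x\in\mathbb Q_{>0}: x_p=1 \text{ and } x_r\in W \text{ for all } r\notin\pi\},\qquad U=U_\emptyset .$$
Thus $U$ is generated by the prime powers congruent to $\pm1$ modulo $p$. We write $x\sim y$ if $x/y\in U$.

## 2. Reduction to coprime actions

Suppose that a $p$-group $Q$ acts on a $p'$-group $K$, and let $C=\mathbf C_K(Q)$. The Glauberman correspondence $\varphi\mapsto\varphi^*$ is a canonical bijection from the $Q$-invariant members of $\mathrm{Irr}(K)$ onto $\mathrm{Irr}(C)$. It satisfies
$$\varphi_C=m\varphi^*+p\Delta,\qquad m\equiv\pm1 \pmod p, \tag{1}$$
where $\Delta$ is a character or zero [10, Chapter 13].

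If $R$ is a $Q$-invariant Sylow $r$-subgroup of $K$, then $R\cap C$ is a Sylow $r$-subgroup of $C$, and $|R|\equiv|R\cap C| \pmod p$. Hence
$$|K|\sim|C|. \tag{2}$$

Theorem D asserts that also $\varphi(1)\sim\varphi^*(1)$. We assume it until Section 4. Its proof uses nothing from the present section except (1), (2) and the next lemma.

**(2.1) Lemma.** *Let $L\trianglelefteq G$, and suppose that $\theta\in\mathrm{Irr}(L)$ is $G$-invariant and extends to $LP$. Then the character triple $(G,L,\theta)$ is isomorphic to a triple $(G_1,Z,\nu)$ in which $Z$ is a central $p'$-subgroup of $G_1$.*

*Proof.* By [10, Theorem 11.28] we may assume that $L$ is central. The $p$-part $\theta_p$ of the linear character $\theta$ is a power of $\theta$, so it extends to $LP$. By [10, Theorem 6.26] it extends to a linear character $\mu$ of $G$. Multiplication by $\bar\mu$ replaces $\theta$ by its $p'$-part, whose kernel we then factor out. ∎

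We need two results that compare characters lying over a normal subgroup.

**(2.2) Theorem.** *Let $K$ be a normal $p'$-subgroup of $H$, let $Q$ be a $p$-subgroup with $KQ\trianglelefteq H$, and let $\varphi\in\mathrm{Irr}(K)$ be $H$-invariant. Then there is a bijection $\chi\mapsto\chi'$ from $\mathrm{Irr}(H|\varphi)$ onto $\mathrm{Irr}(\mathbf N_H(Q)|\varphi^*)$ with $f(\chi)\sim f(\chi')$.*

*Proof.* A theorem of Dade [3] (see Turull [19] for a full treatment) gives a bijection between these sets with
$$\chi(1)/\varphi(1)=\chi'(1)/\varphi^*(1).$$
Since $|H:K|=|\mathbf N_H(Q):\mathbf C_K(Q)|$, we have $f(\chi)/f(\chi')=f(\varphi)/f(\varphi^*)$. This lies in $U$ by (2) and Theorem D. ∎

**(2.3) Theorem.** *Let $K\trianglelefteq G$, let $Q$ be a Sylow $p$-subgroup of $K$, and put $M=\mathbf N_G(Q)$. There is an $M$-equivariant bijection $\varphi\mapsto\varphi'$ from $\mathrm{Irr}_{p'}(K)$ onto $\mathrm{Irr}_{p'}(K\cap M)$ such that $\varphi$ and $\varphi'$ lie over the same character of $\mathbf Z(K)$. Moreover, for each $\varphi$ there is a bijection $\chi\mapsto\chi'$ from $\mathrm{Irr}(G|\varphi)$ onto $\mathrm{Irr}(M|\varphi')$ with $\chi(1)/\varphi(1)=\chi'(1)/\varphi'(1)$.*

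This follows from the Clifford correspondence and Rossi's theorem [17, Theorem B] on central isomorphic character triples. The hypothesis of that theorem is the inductive McKay condition, whose verification was completed in [2].

We now prove a relative form of Theorem A.

**(2.4) Theorem.** *Let $L\trianglelefteq G$ and let $\theta\in\mathrm{Irr}_{p'}(L)$ be $P$-invariant. Let $\pi$ be a set of primes such that every nonabelian simple group of order divisible by $p$ that is involved in $G/L$ is a $\pi$-group. Then there is a bijection $\chi\mapsto\tilde\chi$ from $\mathrm{Irr}_{p'}(G|\theta)$ onto $\mathrm{Irr}_{p'}(LN|\theta)$ with $f(\chi)/f(\tilde\chi)\in U_\pi$.*

*Proof.* Call a bijection *good* if it preserves $f$ modulo $U_\pi$. We induct on $|G:L|$.

The stabilizer $G_\theta$ contains $P$, and the stabilizer of $\theta$ in $LN$ is $L\mathbf N_{G_\theta}(P)$. Clifford correspondences preserve $f$, so we may assume that $\theta$ is $G$-invariant. If $\theta$ does not extend to $LP$, both sets are empty. Since $LN/L$ is a Sylow normalizer in $G/L$, Lemma 2.1 now allows us to assume that $L$ is a central $p'$-subgroup. In particular, $L\subseteq N$.

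We may assume that $L<G$. Let $K/L$ be a chief factor of $G$, and let $\mathcal S$ be a set of representatives for the $N$-orbits of $P$-invariant members of $\mathrm{Irr}_{p'}(K|\theta)$. An irreducible character of $G$ of $p'$-degree lies over a $P$-invariant irreducible character of $K$. By the Frattini argument, the latter is unique up to $N$-conjugacy. Thus
$$\mathrm{Irr}_{p'}(G|\theta)=\bigsqcup_{\varphi\in\mathcal S}\mathrm{Irr}_{p'}(G|\varphi),$$
and the same holds with $KN$ in place of $G$. Induction, applied to $K$ and each $\varphi$, gives a good bijection from $\mathrm{Irr}_{p'}(G|\theta)$ onto $\mathrm{Irr}_{p'}(KN|\theta)$. If $KN<G$, a second use of induction finishes the proof. Assume, therefore, that $G=KN$.

If $K/L$ is a $p$-group, then $K\subseteq LP\subseteq N$ and $G=N$, so there is nothing to prove.

Suppose that $K/L$ is a $p'$-group. Then $K$ is a $p'$-group and $KP\trianglelefteq G$. The characters $\varphi^*$, for $\varphi\in\mathcal S$, represent the $N$-orbits on $\mathrm{Irr}(\mathbf C_K(P)|\theta)$. Apply Theorem 2.2 to each stabilizer $G_\varphi$, and use the Clifford correspondence on both sides. This gives the required bijection.

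In the remaining case, $K/L$ is nonabelian of order divisible by $p$, and so it is a $\pi$-group. Then $M=\mathbf N_G(P\cap K)$ is a proper subgroup containing $N$, and $G=KM$. Theorem 2.3 gives a bijection from $\mathrm{Irr}_{p'}(G|\theta)$ onto $\mathrm{Irr}_{p'}(M|\theta)$ for which
$$\frac{f(\chi)}{f(\chi')}=|K:K\cap M|\,\frac{\varphi'(1)}{\varphi(1)}.$$
Since $L$ is central, each of the three integers on the right divides $|K:L|$. They are also prime to $p$, so this bijection is good. We finish by applying induction to $M$. ∎

*Proof of Theorem A.* Let $\pi=\pi_p(G)$. A simple group involved in $G$ is involved in a composition factor, so Theorem 2.4 applies with $L=1$. It remains to see that $|G:N|\in U_\pi$. This follows from [8], and we include the short induction.

Let $K$ be a minimal normal subgroup of $G$. If $K$ is a $p$-group or a $p'$-group, then $|G:KN|\in U_\pi$ by induction applied to $G/K$. Also, $|KN:N|$ is either $1$ or $|K:\mathbf C_K(P)|$, and so it lies in $U$ by (2). Otherwise, $M=\mathbf N_G(P\cap K)$ is proper, and $|G:M|$ is a $\pi$-number prime to $p$. We then apply induction to $M$. ∎

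## 3. Blocks

Let $B$ be a $p$-block of $G$ with defect group $D$, and let $b$ be its Brauer correspondent in $\mathbf N_G(D)$. The set $\mathrm{Irr}_0(B)$ of height zero characters consists of those $\chi\in\mathrm{Irr}(B)$ with $f(\chi)_p=|D|$.

Given a subgroup $V$ of $\mathbb Q_{>0}$, we say that $B$ *admits* $V$ if there is a bijection $\chi\mapsto\tilde\chi$ from $\mathrm{Irr}_0(B)$ onto $\mathrm{Irr}_0(b)$ with $f(\chi)/f(\tilde\chi)\in V$. The Alperin–McKay conjecture says that every block admits $\mathbb Q_{>0}$. Conjecture B of [11] says that every block admits $W$. It is natural to look for the smallest possible $V$.

**Theorem B.** *Every $p$-block of a $p$-solvable group admits $U$.*

The block theory that we use can be found in [13]. We begin with a standard observation.

**(3.1) Lemma.** *Let $K$ be a normal $p'$-subgroup of $G$, let $Q$ be a $p$-subgroup, and suppose that $Q\mathbf C_G(Q)\subseteq H\subseteq\mathbf N_G(Q)$. Let $\varphi\in\mathrm{Irr}(K)$ be $Q$-invariant. If a block $\beta$ of $H$ covers $\varphi^*\in\mathrm{Irr}(\mathbf C_K(Q))$, then $\beta^G$ covers $\varphi$.*

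*Proof.* Work in characteristic $p$, and write $e_\varphi$ for the central idempotent of $\varphi$. By (1) and the congruence $|K|\equiv|\mathbf C_K(Q)| \pmod p$, we have $\mathrm{Br}_Q(e_\varphi)=e_{\varphi^*}$.

Let $e$ be the sum of the distinct $G$-conjugates of $e_\varphi$. Then $\mathrm{Br}_Q(e)$ is the sum of the $e_{\psi^*}$, as $\psi$ runs over the $Q$-invariant conjugates of $\varphi$. The central characters therefore satisfy
$$\lambda_{\beta^G}(e)=\lambda_\beta(\mathrm{Br}_Q(e))=1,$$
as required. ∎

*Proof of Theorem B.* We induct on $|G|$. Put $K=\mathbf O_{p'}(G)$ and $H=\mathbf N_G(D)$. Choose $\varphi\in\mathrm{Irr}(K)$ covered by $B$. Let $T=G_\varphi$, and let $B_1$ be the Fong–Reynolds correspondent of $B$ in $T$. We may choose $\varphi$ so that $D$ is a defect group of $B_1$. Let $\varphi^*$ be the Glauberman correspondent with respect to $D$. Its stabilizer in $H$ is $H\cap T$.

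Suppose that $T<G$, and let $b_1$ be the Brauer correspondent of $B_1$ in $H\cap T$. By Lemma 3.1, applied in $T$, the only irreducible character of $\mathbf C_K(D)$ that $b_1$ can cover is $\varphi^*$. Thus $b_1$ is the Fong–Reynolds correspondent of $b_1^H$. The latter block has defect group $D$ and induces to $B$, so it is $b$. Induction of characters gives bijections
$$\mathrm{Irr}_0(B_1)\to\mathrm{Irr}_0(B),\qquad \mathrm{Irr}_0(b_1)\to\mathrm{Irr}_0(b)$$
that preserve $f$. The inductive hypothesis for $B_1$ now gives the result.

Suppose that $T=G$. By Fong's theorem [13, Theorem 10.20], $\mathrm{Irr}(B)=\mathrm{Irr}(G|\varphi)$ and $D$ is a Sylow $p$-subgroup. Lemma 3.1 and the First Main Theorem give $\mathrm{Irr}(b)=\mathrm{Irr}(H|\varphi^*)$. We compose the bijections
$$\mathrm{Irr}_{p'}(G|\varphi)\to\mathrm{Irr}_{p'}(KH|\varphi)\to\mathrm{Irr}_{p'}(H|\varphi^*)$$
provided by Theorem 2.4, with $\pi$ empty, and by Theorem 2.2. ∎

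There is also a version for characters of arbitrary height. A *chain* will mean a sequence $\sigma:1=Q_0<\dots<Q_n$ of $p$-subgroups, each normal in $Q_n$. We write $|\sigma|=n$, and we denote the stabilizer by $G_\sigma$. For $x\in\mathbb Q_{>0}$, let $k(\sigma,B,x)$ be the number of $\chi\in\mathrm{Irr}(G_\sigma)$ such that $f(\chi)\sim x$ and the block of $\chi$ induces to $B$.

**(3.2) Theorem.** *Let $B$ be a block of positive defect of a $p$-solvable group $G$. Then for every $x\in\mathbb Q_{>0}$,*
$$\sum_\sigma(-1)^{|\sigma|}k(\sigma,B,x)=0,$$
*where $\sigma$ runs over representatives for the $G$-orbits of chains.*

With $W$ in place of $U$, this is Uno's refinement [20] of Dade's ordinary conjecture. For the earlier $p$-solvable results, see Robinson [16] and Glesser [6].

*Proof.* We induct on $|G|$, taking $K,\varphi,T,B_1$ as in the preceding proof. Glauberman correspondents are taken with respect to the last term $Q_n$ of the chain.

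Suppose that $T<G$. Let $\chi\in\mathrm{Irr}(G_\sigma)$ lie in a block inducing to $B$. By Lemma 3.1, $\chi$ lies over $\psi^*$ for some $Q_n$-invariant conjugate $\psi$ of $\varphi$, and $\psi$ is unique up to $G_\sigma$-conjugacy. Conjugate so that $\psi=\varphi$, and let $\chi_1\in\mathrm{Irr}(T_\sigma|\varphi^*)$ be the Clifford correspondent of $\chi$.

By Lemma 3.1 and the Fong–Reynolds theorem, this matches the $G$-orbits of pairs $(\sigma,\chi)$ for $B$ with the $T$-orbits of pairs $(\sigma,\chi_1)$ for $B_1$. The matching preserves $|\sigma|$ and $f$, so induction applies.

Suppose that $T=G$. Then $B$ is the only block covering $\varphi$, so the characters of $G_\sigma$ in blocks inducing to $B$ are exactly those over $\varphi^*$. Since $G_\sigma$ is the normalizer of $Q_n$ in $KG_\sigma$, Theorem 2.2 gives
$$k(\sigma,B,x)=|\{\chi\in\mathrm{Irr}(KG_\sigma|\varphi):f(\chi)\sim x\}|.$$

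By Sylow's theorem and the Frattini argument, the $G$-orbits of chains in $G$ correspond to the orbits of chains in $G/K$, and $KG_\sigma/K$ is the stabilizer of the image of $\sigma$. Our sum is therefore an alternating sum over the chains of $G/K$ whose terms depend only on the conjugacy class of the stabilizer. Such a sum vanishes in a group with a nontrivial normal $p$-subgroup [12, Section 3]. Finally, $\mathbf O_p(G/K)>1$, because $G$ is $p$-solvable of order divisible by $p$. ∎

We next show that $U$ and $W$ cannot be replaced by smaller groups.

**Theorem C.** *Let $p\ge5$, and let $V$ be a subgroup of $\mathbb Q_{>0}$.*

(a) *All $p$-blocks of all $p$-solvable groups admit $V$ if and only if $U\subseteq V$.*

(b) *All $p$-blocks of all symmetric groups admit $V$ if and only if $W\subseteq V$.*

In particular, Conjecture B of [11] is the strongest assertion of this form that could hold for all finite groups.

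*Proof.* The "if" parts are Theorem B and Fong's theorem [4].

For the converse in (a), let $r^k\equiv\pm1 \pmod p$, where $r$ is prime and $k\ge1$. There is an extraspecial group $K$ of order $r^{2k+1}$ on which a group $P$ of order $p$ acts with $\mathbf C_K(P)=\mathbf Z(K)$. Such an action comes from $\mathrm{Sp}_2(r^k)$ if $r$ is odd, and from one of the groups $\mathrm O_2^\pm(2^k)$ if $r=2$.

In the block of $KP$ covering a faithful irreducible character of $K$, every character has $f=pr^{k+1}$. Every irreducible character of the normalizer $\mathbf Z(K)\times P$ has $f=pr$. Hence $r^k\in V$, and so $U\subseteq V$.

For the converse in (b), let $Y\subset\mathbb Z$ be a complete set of residues modulo $p$. Place beads at the integers $y-p,y-2p,\dots$ for each $y\in Y$. This is the abacus display of a $p$-core $\kappa$. The product $h$ of the hook lengths of $\kappa$ is the product of the positive differences $u-v$, where $u$ is a bead and $v$ is a gap.

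Let $n=|\kappa|+p$. The block of $S_n$ with core $\kappa$ has $p$ irreducible characters $\chi_y$, all of height zero. Here $\chi_y$ is obtained by moving the bead at $y-p$ to $y$. This move creates one hook of length $p$. For $z\in Y\setminus\{y\}$, it multiplies the product of the hook lengths between the runners of $y$ and $z$ by $|y-z|$. The hook formula thus gives
$$f(\chi_y)=ph\,c(y),\qquad c(y)=\prod_{z\in Y\setminus\{y\}}|y-z|.$$

The defect group is generated by a $p$-cycle, and its normalizer is $\mathrm{AGL}_1(p)\times S_{n-p}$. The characters of the Brauer correspondent are the $\alpha\times\chi^\kappa$ with $\alpha\in\mathrm{Irr}(\mathrm{AGL}_1(p))$. All but one of these have $f=ph(p-1)$. It follows that $c(y)\in(p-1)V$ for all but at most one $y\in Y$.

Now take $Y=-Y$. Then $c(y)=c(-y)$, so $c(y)\in(p-1)V$ for every nonzero $y\in Y$. Since $p\ge5$, any integers $s\equiv3$ and $t\equiv1 \pmod p$ belong to some such $Y$. If we replace $\pm s$ by $\pm s'$, where $s'\equiv s \pmod p$, and compare the two values of $c(t)$, we find that
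$$|s'^2-t^2|\,/\,|s^2-t^2|\in V.$$
We can vary $t$ in the same way. Hence the coset $|s^2-t^2|V$ is independent of the choice of $s$ and $t$.

For an integer $m\equiv1 \pmod p$, of either sign, take $s=2+m$ and $t=2-m$. Then $|s^2-t^2|=8|m|$, and comparison with $m=1$ shows that $|m|\in V$. These numbers generate $W$, because a fraction $u/v\in W$ in lowest terms equals $uv^{p-2}/v^{p-1}$. ∎

## 4. Field automorphisms

It remains to prove the result on which Theorem 2.2 depends.

**Theorem D.** *Let a $p$-group $Q$ act on a $p'$-group $K$. Let $\theta\in\mathrm{Irr}(K)$ be $Q$-invariant, with Glauberman correspondent $\theta^*$. Then*
$$\theta(1)_r\equiv\pm\theta^*(1)_r \pmod p$$
*for every prime $r$.*

No knowledge of the characters of simple groups is needed. The classification enters only through the following fact.

**(4.1) Lemma.** *Let $p\ge5$, and let $a$ be an automorphism of order $p$ of a nonabelian simple $p'$-group $S$. There is a prime $\ell$ such that every prime divisor $r\ne\ell$ of $|S:\mathbf C_S(a)|$ is congruent to $1$ modulo $p$.*

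*Proof.* By the classification, $S$ is of Lie type and $\langle a\rangle$ is conjugate in $\mathrm{Aut}(S)$ to a group of field automorphisms [7, Sections 2.5 and 7.1]. Let $\ell$ be the defining characteristic. We may assume that $S=\mathbf H^{F^p}/\mathbf Z(\mathbf H^{F^p})$, where $\mathbf H$ is a simply connected simple algebraic group and $F$ is a Steinberg endomorphism inducing a generator of $\langle a\rangle$. Then $|S:\mathbf C_S(a)|$ divides $|\mathbf H^{F^p}:\mathbf H^F|$.

Steinberg's order formula [18, 11.16] gives
$$|\mathbf H^{F^p}:\mathbf H^F|=q^{(p-1)m}\prod_i\frac{q^{pd_i}-\epsilon_i^p}{q^{d_i}-\epsilon_i}.$$
Here $q^2$ is a power of $\ell$, the numbers $m$ and $d_i$ are positive integers, and $\epsilon_i^6=1$.

Let $r\ne\ell$ divide $|S:\mathbf C_S(a)|$, and fix a prime ideal over $r$ in the ring of algebraic integers. Modulo this ideal, one of the numbers $y=q^{d_i}/\epsilon_i$ satisfies $1+y+\dots+y^{p-1}=0$. Since $r\ne p$, the residue of $y$ has order $p$. The rational integer $y^6=q^{6d_i}$ then has order $p$ modulo $r$, and so $p$ divides $r-1$. ∎

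Primes that do not divide the index are handled by a theorem of Watanabe.

**(4.2) Theorem.** *In the situation of Theorem D, let $r$ be a prime not dividing $|K:\mathbf C_K(Q)|$. Then $\theta(1)_r=\theta^*(1)_r$.*

*Proof.* The group $Q$ centralizes a Sylow $r$-subgroup of $K$, and hence a defect group of the $Q$-invariant $r$-block containing $\theta$. Watanabe [21] proved that for such a block, the Glauberman correspondence with suitable signs is a perfect isometry onto an $r$-block of $\mathbf C_K(Q)$. A perfect isometry preserves the $r$-part of $f$ [1, Section 1]. The result follows because $|K|_r=|\mathbf C_K(Q)|_r$. ∎

*Proof of Theorem D.* We may assume that $p\ge5$. The Glauberman correspondence can be computed in stages along a normal series of $Q$, so we may also assume that $Q=\langle a\rangle$ has order $p$. Put $\Gamma=K\rtimes Q$ and $C=\mathbf C_K(a)$. By [10, Theorem 13.6], every extension $\hat\theta$ of $\theta$ to $\Gamma$ satisfies
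$$\theta^*(1)=|\hat\theta(a)|. \tag{3}$$

By (1), we have $\theta(1)\equiv\pm\theta^*(1) \pmod p$. It is therefore enough to prove the required congruence for all primes $r$ with one possible exception.

Let $Z$ be a subgroup of $K$ that is central in $\Gamma$. We induct on $|K:Z|$, the case $K=Z$ being trivial.

*Case 1: there is $L\trianglelefteq\Gamma$ with $Z<L<K$.* Choose a $Q$-invariant irreducible constituent $\varphi$ of $\theta_L$. Let $T=K_\varphi$, and let $\tau\in\mathrm{Irr}(T|\varphi)$ be the Clifford correspondent of $\theta$. Then $\tau$ is $Q$-invariant, and an extension of $\tau$ to $TQ$ induces to an extension of $\theta$.

Every $a$-invariant coset of $T$ in $K$ meets $C$. Thus (3) and the formula for induced characters give
$$\theta^*(1)=|C:C\cap T|\,\tau^*(1).$$
Also $\theta(1)=|K:T|\,\tau(1)$, and $|K:T|\sim|C:C\cap T|$ by (2). If $T<K$, we are done by induction.

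We may therefore assume that $\varphi$ is $\Gamma$-invariant. It extends to $LQ$, so Lemma 2.1 gives an isomorphism from $(\Gamma,L,\varphi)$ to a triple $(\Gamma_1,Z_1,\nu)$ in which $Z_1$ is a central $p'$-group. Let $K_1$, $\theta_1$ and $\hat\theta_1$ correspond to $K$, $\theta$ and $\hat\theta$. Let $a_1$ be the element of order $p$ in the coset corresponding to $La$. Finally, let $\hat\varphi\in\mathrm{Irr}(LQ)$ correspond to $\nu\times1\in\mathrm{Irr}(Z_1\times\langle a_1\rangle)$.

By Gallagher's theorem, $\hat\theta_{LQ}=\hat\varphi\beta$ for some character $\beta$ of $LQ/L$. Isomorphisms of triples respect restriction and multiplication by such characters, so $\hat\theta_1(a_1)=\beta(a)$. Using (3), we obtain
$$\theta(1)=\varphi(1)\theta_1(1),\qquad \theta^*(1)=\varphi^*(1)\theta_1^*(1).$$
Both $|L:Z|$ and $|K_1:Z_1|$ are smaller than $|K:Z|$, and induction completes this case.

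From now on, $K/Z$ is a chief factor of $\Gamma$.

*Case 2: $K/Z$ is abelian.* Then $K/Z$ is an $\ell$-group for some prime $\ell$. Both $\theta(1)$ and $\theta^*(1)$ divide $|K:Z|$, so the congruence is trivial for every $r\ne\ell$. This suffices.

*Case 3: $K/Z$ is a product of $p$ nonabelian simple groups permuted cyclically by $a$.* Let $K_0,\dots,K_{p-1}$ be their preimages. These commute pairwise by the three subgroups lemma, so $K$ is a quotient of their direct product. The pullback of $\theta$ has the form $\alpha\times\alpha^a\times\dots\times\alpha^{a^{p-1}}$.

We obtain an extension of $\theta$ by letting $a$ shift the tensor factors cyclically. This operator has trace $\alpha(1)$. Thus $\theta(1)=\theta^*(1)^p$ by (3), and Fermat's theorem gives the congruence for every $r$.

*Case 4: $S=K/Z$ is nonabelian simple.* By coprime action, $|K:C|=|S:\mathbf C_S(a)|$. If this index is $1$, then $\theta^*=\theta$. Otherwise, let $\ell$ be as in Lemma 4.1, and consider a prime $r\ne\ell$.

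If $r$ divides $|K:C|$, then $r\equiv1 \pmod p$, and so both $\theta(1)_r$ and $\theta^*(1)_r$ are congruent to $1$. If $r$ does not divide $|K:C|$, then they are equal by Theorem 4.2. The congruence therefore holds for all $r\ne\ell$, and hence also for $\ell$. ∎
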